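\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\bZ}{\mathbf Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Failure of the Amalgam Balian--Low Theorem]{Continuous windows at critical density and the failure of the Amalgam Balian--Low Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Balian--Low Theorem, Wiener amalgam space, Gabor bases, additional shift invariance, Talbot effect, Diophantine approximation}

\begin{abstract}
We show that the Amalgam Balian--Low Theorem holds on a lattice of density one in the time-frequency plane only if the lattice contains a pure modulation. Every other such lattice carries a Gabor Riesz basis of $L^2(\R)$ with a continuous, compactly supported window. The window can be H\"older continuous exactly when the slope of the lattice is Diophantine, and it can reach the optimal order $1/2$ exactly when the slope is badly approximable. We also find the best possible pointwise decay, in time and frequency, of an orthonormal Gabor window. For lattices of rational density we determine which additional time-frequency shift invariances a window in the Wiener amalgam space can produce.
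\end{abstract}

\maketitle

\section{Introduction}

Balian--Low theorems assert that the window of a Gabor Riesz basis must be badly behaved. The classical one \cite{Bal81,Low85,Dau90} rules out finite variance in both time and frequency. The Amalgam Balian--Low Theorem \cite[Theorem 3.2]{BHW95} assumes no rate of decay in frequency. It states that no function in
\[
W(C,\ell^1)=\Big\{f\text{ continuous on }\R:\ \sum_{k\in\Z}\|f\|_{L^\infty[k,k+1]}<\infty\Big\}
\]
generates a Riesz basis of $L^2(\R)$ on a rectangular lattice $a\Z\times b\Z$. In particular, no continuous compactly supported function does.

We write $e(t)=e^{2\pi it}$ and $\pi(u,\eta)f(x)=e(\eta x)f(x-u)$. For $\Lambda\subset\R\times\widehat\R$, the Gabor system $\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$ is denoted by $(\varphi,\Lambda)$ and its closed linear span by $\G(\varphi,\Lambda)$. Lattices have full rank. Only those of density one can carry a Riesz basis of $L^2(\R)$; see \cite{Gro01} for this and other background.

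For the smaller Feichtinger algebra $S_0(\R)\subset W(C,\ell^1)$, the geometry of $\Lambda$ plays no role. By \cite{AFK14,GOR15},
\begin{equation}\label{eqn:S0}
\text{if $\varphi\in S_0(\R)$, then $(\varphi,\Lambda)$ is not a Riesz basis of $L^2(\R)$ for any set $\Lambda$.}
\end{equation}
The same two levels appear in the subspace theorem of Cabrelli, Molter and Pfander \cite[Theorem 1]{CMP16}. They prove that if $(\varphi,\Lambda)$ is a Riesz sequence on a lattice of rational density, then $\pi(\mu)\varphi\notin\G(\varphi,\Lambda)$ for all $\mu\notin\Lambda$. Their hypothesis is $\varphi\in S_0(\R)$ for general lattices, while for rectangular ones a continuous Zak transform, and hence $\varphi\in W(C,\ell^1)$, suffices.

Does the amalgam theorem itself hold on general lattices, as its $S_0$ version does? We show that it fails on almost all of them.

If $(u_1,\eta_1),(u_2,\eta_2)$ is a basis of $\Lambda$ with $u_1\ne0$, we call $\alpha=u_2/u_1$ the \emph{slope} of $\Lambda$. It is rational if and only if $\Lambda$ contains a pure modulation $(0,\eta)$, $\eta\neq0$. With $\|t\|$ denoting the distance from $t$ to $\Z$, let
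\[
\D_\tau=\Big\{\alpha\in\R:\ \inf_{q\ge1}q^\tau\|q\alpha\|>0\Big\},\qquad \tau\ge1.
\]
The slope lies in $\D_\tau$ if and only if $|u|\gtrsim|\lambda|^{-\tau}$ for all nonzero $\lambda=(u,\eta)\in\Lambda$, so this too is independent of the basis. The numbers in $\bigcup_\tau\D_\tau$ are called \emph{Diophantine}, and those in $\D_1$ \emph{badly approximable}. Our main result is the following.

\begin{theorem}\label{thm:main}
For a lattice $\Lambda\subset\R\times\widehat\R$ of density one, the following are equivalent.
\begin{enumerate}
\item[(a)] The slope of $\Lambda$ is irrational.
\item[(b)] $(\varphi,\Lambda)$ is a Riesz basis of $L^2(\R)$ for some $\varphi\in W(C,\ell^1)$.
\item[(c)] For every $c>0$ there is a continuous $\varphi$ with $|\varphi(x)|\lesssim e^{-c|x|\log(2+|x|)}$ such that $(\varphi,\Lambda)$ is an orthonormal basis of $L^2(\R)$.
\item[(d)] For every open interval $I$ and every $\varepsilon\in(0,1)$ there is a continuous $\varphi$ with compact support in $I$ such that $(\varphi,\Lambda)$ is a Riesz basis of $L^2(\R)$ with bounds $1-\varepsilon$ and $1+\varepsilon$.
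\item[(e)] The windows in (b) form a dense subset of $W(C,\ell^1)$.
\end{enumerate}
\end{theorem}

How smooth the window can be depends on the arithmetic of the slope. We write $C^s$ for the H\"older class of order $s$.

\begin{theorem}\label{thm:holder}
Let $\Lambda$ have density one and slope $\alpha$, and let $0<s\le\frac12$.
\begin{enumerate}
\item[(i)] If $\alpha\in\D_{(1-s)/s}$, the windows in (c) and (d) can be chosen in $C^s(\R)$.
\item[(ii)] If $(\varphi,\Lambda)$ is a Riesz basis of $L^2(\R)$ for a compactly supported $\varphi\in C^s(\R)$, then $\alpha\in\D_{(1-s)/(2s^2)}$.
\end{enumerate}
Thus a compactly supported H\"older window generating a Riesz basis exists if and only if $\alpha$ is Diophantine, and one of order $\frac12$ exists if and only if $\alpha$ is badly approximable.
\end{theorem}

Almost every slope admits all orders $s<\frac12$. No set $\Lambda$ admits an order $s>\frac12$. Indeed, a compactly supported function of that regularity has an integrable Fourier transform by Bernstein's theorem, so it lies in $S_0(\R)$ and \eqref{eqn:S0} applies.

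It is even possible to have both $\varphi$ and $\widehat\varphi$ in $W(C,\ell^1)$.

\begin{theorem}\label{thm:decay}
Let $a,b>1$, and let $\Lambda$ be a lattice of density one with $\inf\{|u\eta|:0\ne(u,\eta)\in\Lambda\}>0$. There is an orthonormal basis $(\varphi,\Lambda)$ of $L^2(\R)$ with
\begin{equation}\label{eqn:decay}
|\varphi(x)|\lesssim(1+|x|)^{-a},\qquad|\widehat\varphi(\xi)|\lesssim(1+|\xi|)^{-b}
\end{equation}
if and only if $(a-1)(b-1)\le\frac14$. If $(a-1)(b-1)>\frac14$, no window satisfying \eqref{eqn:decay} generates a Riesz basis of $L^2(\R)$ on any set.
\end{theorem}

For example, on $\Z^2$ the amalgam theorem excludes \eqref{eqn:decay} for all $a,b>1$. After a rotation of $\Z^2$ by $30^\circ$, the optimal pair $a=b=\frac32$ is attained.

Finally we return to the setting of \cite{CMP16} and find all additional invariances that amalgam windows allow.

\begin{theorem}\label{thm:subspace}
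Let $\Lambda$ have density $Q/P\le1$ with $\gcd(P,Q)=1$, and let $\Lambda'$ be a lattice containing $\Lambda$ with index $N\ge2$. There is a $\varphi\in W(C,\ell^1)$ such that $(\varphi,\Lambda)$ is a Riesz sequence and $\G(\varphi,\Lambda)=\G(\varphi,\Lambda')$ if and only if the slope of $\Lambda$ is irrational and $\gcd(N,P)=1$. In that case $(\varphi,\Lambda)$ can be chosen orthonormal, with $\varphi$ decaying faster than any power.
\end{theorem}

\begin{remark}\rm
Tensor products give Gabor Riesz bases of $L^2(\R^d)$ with continuous compactly supported windows for every $d$. We do not classify the lattices in $\R^{2d}$ that admit them, and we do not treat irrational density in Theorem~\ref{thm:subspace}. For $s<\frac12$ a gap remains between the two exponents in Theorem~\ref{thm:holder}.
\end{remark}

In the language of multicarrier transmission, the typical system in Theorem~\ref{thm:main} is $\{e(nx)\varphi(x-m-\alpha n)\}_{m,n\in\Z}$, in which the $n$-th subcarrier is delayed by $\alpha n$. Without the delay, stable transmission at the critical rate forces a pulse of finite duration to be discontinuous. An irrational delay removes this constraint, although the pulses are necessarily rough.

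The proof rests on a simple mechanism. The Zak transform of a basis window must be discontinuous, for topological reasons. We make it smooth in the frequency variable, which gives decay, and of bounded variation in the time variable. On a lattice of slope $\alpha$, the inverse Zak transform involves the periodic Schr\"odinger propagator at time $\alpha$. At irrational times this propagator turns functions of bounded variation into continuous ones. This is the Talbot effect.

\subsubsection*{Related work}
The theorem of \cite{CMP16} was extended to windows of finite variance in \cite{CLPP19}, and to $S_0$ windows on lattices of irrational density in \cite{CLPV23}. Caragea and Pfander \cite{CP26} recently classified the lattices that admit frames with Schwartz or $S_0$ windows, and they distinguish that statement from the Wiener amalgam formulation on product lattices; see also \cite{CKP26}. Liehr \cite{Lie26} characterized the compactly supported orthonormal Gabor windows on planar lattices. None exist when the slope is irrational, so (c) and (d) in Theorem~\ref{thm:main} cannot be merged. We know of no earlier Gabor Riesz basis of $L^2(\R)$ with a window in $W(C,\ell^1)$.

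Continuity at irrational times is a theorem of Oskolkov \cite{Osk92}. The H\"older estimates in Section~\ref{section:zak} are of a known type \cite{HL14,KR99,Rod00}, and we prove the form we need. Zak transforms with an isolated singularity were used to build well localized bases on $\Z^2$ in \cite{BCGP03,BCP06}. Comparing a Zak transform with a smoothed copy, as we do in Section~\ref{section:holder}, is an idea from \cite{Dau90,NO13}. The vector valued Zak transform in Section~\ref{section:subspace} is that of \cite{ZZ97}.

\subsubsection*{Organisation of the paper}
Section~\ref{section:zak} adapts the Zak transform to a given slope and connects it with the Talbot effect. Theorems~\ref{thm:main}, \ref{thm:holder} and \ref{thm:decay} are proved in Sections~\ref{section:main}, \ref{section:holder} and \ref{section:decay}. Section~\ref{section:subspace} deals with additional shift invariance.

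\section{The Zak transform}\label{section:zak}

The chirp multiplication $\mathcal C_\gamma f(x)=e(\gamma x^2/2)f(x)$ satisfies
\begin{equation}\label{eqn:chirp}
\mathcal C_\gamma\pi(u,\eta)=e(-\gamma u^2/2)\,\pi(u,\eta+\gamma u)\,\mathcal C_\gamma .
\end{equation}
Take a basis of $\Lambda$ with $u_1>0$ and $\Delta=u_1\eta_2-u_2\eta_1>0$. A unitary dilation by $1/u_1$ turns it into $(1,\gamma),(\alpha,\Delta+\gamma\alpha)$ with $\gamma=u_1\eta_1$, and $\mathcal C_{-\gamma}$ turns this into $(1,0),(\alpha,\Delta)$. Both operations preserve $W(C,\ell^1)$, compact support, and rapid decay of the H\"older norms on the intervals $[k,k+1]$. In Theorems~\ref{thm:main} and \ref{thm:holder} we may therefore work with
\[
\Lambda_\alpha=\{(m+\alpha n,n):m,n\in\Z\}.
\]
The Zak transform adapted to $\Lambda_\alpha$ is
\[
Zf(y,\omega)=\sum_{n\in\Z}\widehat f(\omega+n)\,e(ny+\alpha n^2/2).
\]
The function $F=Zf$ is \emph{quasiperiodic}, that is,
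\begin{equation}\label{eqn:qp}
F(y+1,\omega)=F(y,\omega),\qquad F(y+\alpha,\omega+1)=e(-y-\alpha/2)F(y,\omega).
\end{equation}
By Parseval's identity, $Z$ maps $L^2(\R)$ unitarily onto the quasiperiodic functions with the norm of $L^2([0,1]^2)$. A continuous quasiperiodic function has a zero. Otherwise the winding number of $F(\cdot,\omega)$ would be independent of $\omega$, contrary to \eqref{eqn:qp}.

Direct computation gives
\begin{equation}\label{eqn:cov}
Z\pi(u,\eta)f(y,\omega)=e(-u(\omega-\eta))\,Zf(y-u,\omega-\eta).
\end{equation}
Hence $\pi(1,0)$ and $\pi(\alpha,1)$ act as multiplication by $e(-\omega)$ and $e(y-\alpha\omega+\alpha/2)$. The products of the integer powers of these two functions form an orthonormal basis of $L^2([0,1]^2)$. So $(\varphi,\Lambda_\alpha)$ is a Riesz basis with bounds $A,B$ if and only if $A\le|Z\varphi|^2\le B$ a.e., and an orthonormal basis if and only if $|Z\varphi|=1$ a.e. For Schwartz functions $\psi$, \eqref{eqn:cov} also gives
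\begin{equation}\label{eqn:mult}
Z(\psi f)(y,\omega)=\int\widehat\psi(\eta)\,Zf(y,\omega-\eta)\,d\eta .
\end{equation}

Let $\T=\R/\Z$, and let $U_\alpha$ be the unitary operator on $L^2(\T)$ that multiplies the $n$-th Fourier coefficient by $e(-\alpha n^2/2)$. By Poisson summation,
\begin{equation}\label{eqn:inv}
e(x\omega)\,U_\alpha[Zf(\cdot,\omega)](x)=\sum_{k\in\Z}f(x+k)\,e(-k\omega).
\end{equation}
For general $f\in L^2(\R)$ this holds in $L^2_{\rm loc}(\R^2)$.

\begin{lemma}\label{lem:weyl}
Let $0<s\le\frac12$ and $\alpha\in\D_{(1-s)/s}$. Then
\[
\Big|\sum_{n\in\Z}w(n/L)\,e(nx-\alpha n^2/2)\Big|\lesssim L^{1-s},
\]
uniformly for $x\in\R$, $L\ge1$ and $w$ in a bounded subset of the Schwartz space.
\end{lemma}

\begin{proof}
Expand the square and apply Poisson summation in $n$. The square of the left side is at most
\[
\sum_{h\in\Z}\Big|\sum_n w\big(\tfrac{n+h}L\big)\overline{w\big(\tfrac nL\big)}e(-\alpha hn)\Big|
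\lesssim L\sum_{h\in\Z}(1+|h|/L)^{-2}(1+L\|h\alpha\|)^{-2}.
\]
Let $q\le L^{2-2s}<q'$ be consecutive denominators of convergents of $\alpha$. As $h$ runs through $q$ consecutive integers, the points $h\alpha$ are $\frac1{2q}$-separated modulo one. Summing over such blocks gives the bound $L(1+L/q)(1+q/L)\lesssim q+L^2/q$. Now $q'\le\|q\alpha\|^{-1}\lesssim q^{(1-s)/s}$, so $q\gtrsim L^{2s}$, and the bound is $\lesssim L^{2-2s}$.
\end{proof}

Let $BV$ be the Banach algebra of right continuous functions of bounded variation on $\T$, with norm $\|g\|_\infty+\operatorname{Var}g$. It contains the sawtooth $\sigma(y)=y-\lfloor y\rfloor$. We use Oskolkov's theorem \cite{Osk92}, also quoted in \cite[Theorem 3]{ET13}: \emph{if $\alpha$ is irrational and $g\in BV$, then $U_\alpha g$ is continuous.}

\begin{proposition}\label{prop:key}
Let $\alpha$ be irrational and $X=C$, or let $0<s\le\frac12$, $\alpha\in\D_{(1-s)/s}$ and $X=C^s$. Suppose that $F$ is quasiperiodic and that $\omega\mapsto F(\cdot,\omega)$ is a smooth map from $\R$ to $BV$. Then $\varphi=Z^{-1}F$ is continuous, and $\|\varphi\|_{X[k,k+1]}$ decays faster than any power of $|k|$.

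If in addition the map is entire, and $\|F(\cdot,\omega+it)\|_{BV}\le\exp(Ce^{2\pi\delta|t|})$ for $0\le\omega\le1$, $t\in\R$ and some $\delta>0$, then
\[
\|\varphi\|_{X[k,k+1]}\le\exp\big(C'|k|-\delta^{-1}|k|\log|k|\big),\qquad k\ne0.
\]
\end{proposition}

\begin{proof}
Comparing Fourier coefficients gives $U_\alpha g=\widehat g(0)+S_\alpha*dg$ for $g\in BV$, where
\[
S_\alpha=U_\alpha(\tfrac12-\sigma)=\sum_{n\ne0}\frac{e(nx-\alpha n^2/2)}{2\pi in}.
\]
By Oskolkov's theorem $S_\alpha$ is continuous. If $\alpha\in\D_{(1-s)/s}$, then by Lemma~\ref{lem:weyl} the smooth dyadic block of $S_\alpha$ at frequency $L$ is $O(L^{-s})$, so $S_\alpha\in C^s$. In both cases $U_\alpha:BV\to X(\T)$ is bounded.

Put $G(x,\omega)=e(x\omega)U_\alpha[F(\cdot,\omega)](x)$. By \eqref{eqn:inv}, $G$ is $1$-periodic in $\omega$ and $\varphi(x)=\int_0^1G(x,\omega)\,d\omega$. So $\varphi$ is continuous. The map $\omega\mapsto G(\cdot,\omega)\in X[0,1]$ is smooth, and
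\[
\varphi(x+k)=\int_0^1G(x,\omega)e(k\omega)\,d\omega,\qquad 0\le x\le1 .
\]
Integration by parts proves the first assertion. In the entire case, periodicity lets us move the path to $[0,1]+it$ with $kt\ge0$. This gives the bound $\exp(C'e^{2\pi\delta|t|}-2\pi|kt|)$, and we choose $e^{2\pi\delta|t|}=|k|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

Each of (c), (d) and (e) clearly implies (b).

\subsubsection*{Step 1. (b) implies (a)}
If the slope is rational, then $\Lambda$ has a basis with $u_2=0$, and we may take $\alpha=0$. For $\varphi\in W(C,\ell^1)$, formula \eqref{eqn:inv} shows that $Z\varphi$ is continuous. It therefore has a zero, and $(\varphi,\Lambda)$ is not a Riesz basis. This is the argument of \cite{BHW95}.

From now on $\alpha$ is irrational.

\subsubsection*{Step 2. The orthonormal basis}
Fix $\delta>0$. Let $h'$ be a real Schwartz function with integral one whose Fourier transform is supported in $[-\delta,\delta]$, and let $h(\omega)=\int_{-\infty}^\omega h'$. Set
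\[
h_k(\omega)=h(\omega-k)-\mathbf 1_{\{k<0\}},\qquad \sigma_k(y)=\sigma(y-k\alpha-\alpha/2),
\]
and define
\begin{equation}\label{eqn:F}
F=e(\Phi),\qquad \Phi(y,\omega)=-\sum_{k\in\Z}h_k(\omega)\,\sigma_k(y).
\end{equation}
By the Paley--Wiener theorem, $|h'(r+it)|\lesssim(1+|r|)^{-3}e^{2\pi\delta|t|}$. For $k\ge0$, $h_k(\omega+it)$ is the integral of $h'(r+it)$ over $r<\omega-k$. For $k<0$ it is minus the integral over $r>\omega-k$. Thus
\[
|h_k(\omega+it)|\lesssim(1+|k|)^{-2}e^{2\pi\delta|t|}
\]
for $\omega$ in any bounded interval. All $\sigma_k$ have the same norm in $BV$. Hence $\Phi$ is an entire $BV$-valued function of $\omega$. Since $BV$ is a Banach algebra, so is $F$, and $F$ satisfies the growth condition of Proposition~\ref{prop:key}.

Next, $\sigma_k(y+\alpha)=\sigma_{k-1}(y)$, and $h_{k+1}(\omega+1)-h_k(\omega)$ equals $1$ for $k=-1$ and $0$ otherwise. Therefore
\[
\Phi(y+\alpha,\omega+1)=\Phi(y,\omega)-\sigma(y+\alpha/2)\equiv\Phi(y,\omega)-y-\alpha/2\pmod 1,
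\]
and $F$ is quasiperiodic. For real $\omega$ we have $|F|=1$, so $\varphi=Z^{-1}F$ generates an orthonormal basis. Proposition~\ref{prop:key} shows that $\varphi$ is continuous and, since $\delta$ is arbitrary, gives the decay in (c).

\subsubsection*{Step 3. Compact support}
Fix $h$ as above and $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. For real $\omega$ we have $|\partial_\omega F|\le2\pi\sum_k|h'(\omega-k)|\le C_h$. So by \eqref{eqn:mult},
\[
\big|Z\big(\psi(\cdot/R)\varphi\big)-F\big|\le\frac{C_h}R\int|\eta\,\widehat\psi(\eta)|\,d\eta .
\]
Hence there is an $R$, depending on $\varepsilon$ but not on $\alpha$, for which the continuous window $\psi(\cdot/R)\varphi$ generates a Riesz basis on $\Lambda_\alpha$ with bounds $1\pm\varepsilon$.

The corresponding window for the original lattice is supported in $[-u_1R,u_1R]$. The time coordinates of $\Lambda$ are dense in $\R$, so $\Lambda$ has primitive vectors, and hence bases, with $u_1>0$ as small as we like. A translation of the window does not change the Riesz bounds and moves the support into $I$. This proves (d).

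\subsubsection*{Step 4. Density}
There are finitely many Schwartz functions $f_l$ whose Zak transforms have no common zero. Given a Schwartz function $f_0$, the parametric transversality theorem shows that for almost all $(c_l)$ the Zak transform of $f=f_0+\sum c_lf_l$ has only nondegenerate zeros. Such $f$ are thus dense in $W(C,\ell^1)$, and it suffices to approximate them.

Let $z_i=(y_i,\omega_i)$ be the finitely many zeros of $Zf$ modulo $\Lambda_\alpha$. Choose discs $B_i$ around them, with pairwise disjoint $\Lambda_\alpha$-translates, on which $Zf$ is injective. Let $\beta_i\in C_c^\infty(B_i)$ equal one on a smaller closed disc $B_i'$ centered at $z_i$. Let $H$ be the quasiperiodic function that equals $\partial_yZf(z_i)\operatorname{sgn}(y-y_i)\beta_i$ on $B_i$ and vanishes off the translates of the discs. By Proposition~\ref{prop:key}, $H=Zg$ with $g\in W(C,\ell^1)$.

Let $\varepsilon>0$ be small. Then $|Zf+\varepsilon H|$ is bounded below off the translates of the $B_i'$. In $B_i'$, the only zero of $Zf\pm\varepsilon\partial_yZf(z_i)$ is $z_i\mp(\varepsilon,0)+O(\varepsilon^2)$. This point lies outside the closed half disc $\pm(y-y_i)\ge0$. So $|Zf+\varepsilon H|$ is bounded below on both half discs too, and $f+\varepsilon g$ generates a Riesz basis. This proves (e). \qed

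\section{Proof of Theorem~\ref{thm:holder}}\label{section:holder}

Part (i) follows from Steps 2 and 3 above, with $X=C^s$ in Proposition~\ref{prop:key}.

For (ii), let $\varphi\in C^s$ have compact support, and let $F=Z\varphi$ satisfy $0<A\le|F|\le B$ a.e. By Theorem~\ref{thm:main}, $\alpha$ is irrational. Fix $q\ge1$ and write $\alpha=p/q+\theta$ with $q|\theta|=\|q\alpha\|$. No constant below depends on $q$.

Let $\chi$ be a Schwartz function such that $\widehat\chi$ equals one on $[-1,1]$ and vanishes off $[-2,2]$. For $L\ge1$ put $\chi_L=L\chi(L\,\cdot)$, $\varphi_L=\chi_L*\varphi$ and $F_L=Z\varphi_L$. Our assumptions give
\begin{equation}\label{eqn:approx}
|\varphi(x)-\varphi_L(x)|\lesssim L^{-s}(1+|x|)^{-2}.
\end{equation}

\subsubsection*{Step 1. A range of scales on which $F_L$ hardly changes}
For every trigonometric polynomial $G$ of degree at most $5L$,
\begin{equation}\label{eqn:U}
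\|U_{-\alpha}G\|_\infty\lesssim q^{1/2}\big(1+L|\theta|^{1/2}\big)\|G\|_\infty .
\end{equation}
To see this, write $U_{-\alpha}=U_{-p/q}U_{-\theta}$. The multiplier of $U_{-p/q}$ is unimodular and $2q$-periodic. So $U_{-p/q}$ is a combination of $2q$ translations whose coefficients have $\ell^2$ norm one, and its norm on $L^\infty$ is at most $\sqrt{2q}$. On the spectrum of $G$, the multiplier of $U_{-\theta}$ equals $m(n/5L)$, where $m(t)=\widehat\chi(t)e(25\theta L^2t^2/2)$. Finally, $\|\widehat m\|_1\lesssim\|m\|_2^{1/2}\|m'\|_2^{1/2}\lesssim1+L|\theta|^{1/2}$.

For $0\le\omega\le1$, the function $G=U_\alpha[(F_{2L}-F_L)(\cdot,\omega)]$ has degree at most $5L$, and $\|G\|_\infty\lesssim L^{-s}$ by \eqref{eqn:inv} and \eqref{eqn:approx}. Apply \eqref{eqn:U} and sum over dyadic $L$. For powers of two $1\le L_1<L_2$ we obtain
\begin{equation}\label{eqn:gap}
\|F_{L_2}-F_{L_1}\|_\infty\le C_1q^{1/2}L_1^{-s}+C_1\|q\alpha\|^{1/2}L_2^{1-s}.
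\end{equation}
Let $L_1\ge1$ be the least power of two for which the first term is at most $A/8$. Let $L_2\in2^\Z$ be the largest for which the second term is at most $A/8$. Then
\begin{equation}\label{eqn:L}
L_1\lesssim q^{1/(2s)},\qquad L_2\gtrsim\|q\alpha\|^{-1/(2-2s)}.
\end{equation}

\subsubsection*{Step 2. The range cannot be long}
We claim that $L_2^{2s}\lesssim L_1$. This is clear if $L_2\le L_1$, so assume $L_2>L_1$. Take $\psi\in C_c^\infty$ with $\psi\varphi=\varphi$. By \eqref{eqn:cov} and \eqref{eqn:mult},
\[
F_L(y,\omega)=\iint\chi_L(y-u)\,e(-(y-u)\omega)\,\widehat\psi(\omega-\eta)\,F(u,\eta)\,du\,d\eta .
\]
Hence $|\partial_yF_L|\lesssim L$ and $|\partial_\omega F_L|\lesssim1$ for $|\omega|\le2$. The function $F_{L_1}$ is continuous and quasiperiodic, so it has a zero in $[0,1]^2$. Consequently $|F_{L_1}|\le A/4$ on a rectangle of area $\gtrsim1/L_1$ with sides less than one. On this rectangle $|F_{L_2}|\le A/2$ by \eqref{eqn:gap}, and so $|F-F_{L_2}|\ge A/2$. Using \eqref{eqn:approx},
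\[
1/L_1\lesssim\|\varphi-\varphi_{L_2}\|_2^2\lesssim L_2^{-2s},
\]
which is the claim. Together with \eqref{eqn:L} it gives $\|q\alpha\|\gtrsim q^{-(1-s)/(2s^2)}$. \qed

\section{Proof of Theorem~\ref{thm:decay}}\label{section:decay}

Suppose that \eqref{eqn:decay} holds with $(a-1)(b-1)>\frac14$. Choose $1<p<2a-1$ and $1<q<2b-1$ with $1/p+1/q<1$. Then $\int|x|^p|\varphi|^2$ and $\int|\xi|^q|\widehat\varphi|^2$ are finite. By \cite[Theorem 1]{Gro96}, this implies $\varphi\in S_0(\R)$, and \eqref{eqn:S0} applies.

It remains to construct, for each $\kappa>0$, an orthonormal basis with $a=1+\kappa/2$ and $b=1+1/(2\kappa)$.

\subsubsection*{Step 1. Symmetric coordinates}
Chirps do not preserve decay in frequency, so we use only a dilation and assume that $\Lambda$ has the basis $(1,\gamma),(\alpha,1+\gamma\alpha)$. The hypothesis on $\Lambda$ implies that $\gamma\ne0$ and that both $\alpha$ and $\alpha^*=\alpha+1/\gamma$ lie in $\D_1$. Define a tempered distribution and a transform by
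\[
\Theta(x)=e(\gamma x^2/2)\sum_{n\in\Z}e(nx-\alpha n^2/2),\qquad \widetilde Zf(z)=\langle f,\pi(z)\Theta\rangle .
\]
By \eqref{eqn:chirp}, $\widetilde Zf(y,\eta)=e(-\gamma y^2/2)Z(\mathcal C_{-\gamma}f)(y,\eta-\gamma y)$. So $\widetilde Z$ is unitary onto the $L^2$ sections of a Hermitian line bundle over $\R^2/\Lambda$. These are the functions with $F(z+\lambda)=j_\lambda(z)F(z)$ for certain smooth unimodular factors $j_\lambda$. The system $(\varphi,\Lambda)$ is an orthonormal basis if and only if $|\widetilde Z\varphi|=1$ a.e.

A compactly supported $K\in L^2(\R^2)$ determines the section $K^\sharp(z)=\sum_\lambda\overline{j_\lambda(z)}K(z+\lambda)$. Unfolding the inner product $\langle\widetilde Zf,K^\sharp\rangle$ gives
\[
\varphi_K:=\widetilde Z^{-1}K^\sharp=\int_{\R^2}K(z)\,\pi(z)\Theta\,dz .
\]

\subsubsection*{Step 2. Estimates at one scale}
Uniformly for $x\in\R$, $L\ge1$ and $w$ in a bounded subset of the Schwartz space,
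\begin{equation}\label{eqn:theta}
\Big|\int\Theta(x-y)w(Ly)\,dy\Big|+\Big|\int\widehat\Theta(x-y)w(Ly)\,dy\Big|\lesssim L^{-1/2}.
\end{equation}
Indeed, with $w_1(y)=w(y)e(\gamma y^2/2L^2)$, the first term equals
\[
L^{-1}\Big|\sum_n\widehat{w_1}\big(\tfrac{n+\gamma x}L\big)e(nx-\alpha n^2/2)\Big|.
\]
Shifting $n$ by $\lfloor\gamma x\rfloor$ changes only the linear and constant parts of the phase, and Lemma~\ref{lem:weyl} applies with $s=\frac12$. The Fourier transform of $e(\gamma x^2/2)$ is a multiple of $e(-\xi^2/2\gamma)$, so
\[
\widehat\Theta(\gamma\xi)={\rm const}\cdot e(-\gamma\xi^2/2)\sum_ne(n\xi-\alpha^*n^2/2).
\]
The second term is therefore estimated in the same way.

Now fix $g\in C_c^\infty(\R^2)$ and let $K(y,\eta)=g(Ly,R\eta)$ with $L,R\ge1$. Then
\begin{align*}
\varphi_K(x)&=R^{-1}\!\int\Theta(x-y)\,g_1(Ly,x/R)\,dy,& g_1(y,t)&=\int g(y,\eta)e(\eta t)\,d\eta,\\
\widehat{\varphi_K}(\xi)&=L^{-1}\!\int\widehat\Theta(\xi-\eta)\,g_2(R\eta,\xi/L)\,d\eta,& g_2(\eta,t)&=\int g(y,\eta)e\big(\tfrac{y\eta}{LR}-yt\big)\,dy.
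\end{align*}
The functions $g_1,g_2$ stay in a bounded set of Schwartz functions on $\R^2$. By \eqref{eqn:theta}, for every $m$,
\begin{equation}\label{eqn:scale}
|\varphi_K(x)|\lesssim\frac{(1+|x|/R)^{-m}}{RL^{1/2}},\qquad
|\widehat{\varphi_K}(\xi)|\lesssim\frac{(1+|\xi|/L)^{-m}}{LR^{1/2}} .
\end{equation}

\subsubsection*{Step 3. A section with one singularity}
A complex line bundle over a punctured torus is trivial. So there is a unimodular section $F$ that is smooth off $\Lambda$. Let $\nu$ be a smooth unimodular function on $\R^2\setminus\{0\}$ that has the same winding number around $0$ as $F$ and is invariant under all maps $(y,\eta)\mapsto(t^\kappa y,t\eta)$, $t>0$. On a small punctured disc, $F=\nu e(\vartheta)$ with $\vartheta$ smooth and real. Multiplying $\vartheta$ by a cutoff that vanishes near $0$ and equals one near the boundary of the disc, we arrange that $F=\nu$ near $0$.

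Let $\beta\in C_c^\infty(\R^2)$ equal one near $0$ and have sufficiently small support. Put $g(y,\eta)=\nu(y,\eta)\big(\beta(y,\eta)-\beta(2^\kappa y,2\eta)\big)$, a function in $C_c^\infty(\R^2)$. Then
\[
\beta\nu=\sum_{j\ge0}K_j\quad\text{in }L^2,\qquad K_j(y,\eta)=g(2^{\kappa j}y,2^j\eta).
\]
The section $F-(\beta\nu)^\sharp$ is smooth, so by a partition of unity it equals $K^\sharp$ for some $K\in C_c^\infty(\R^2)$. The window $\varphi=\widetilde Z^{-1}F=\varphi_K+\sum_j\varphi_{K_j}$ generates an orthonormal basis. By \eqref{eqn:scale}, $\varphi_K$ and its Fourier transform decay rapidly, and for large $m$,
\begin{align*}
\sum_j|\varphi_{K_j}(x)|&\lesssim\sum_j2^{-j(1+\kappa/2)}(1+2^{-j}|x|)^{-m}\lesssim(1+|x|)^{-1-\kappa/2},\\
\sum_j|\widehat{\varphi_{K_j}}(\xi)|&\lesssim\sum_j2^{-j(\kappa+1/2)}(1+2^{-\kappa j}|\xi|)^{-m}\lesssim(1+|\xi|)^{-1-1/(2\kappa)} .
\end{align*}
This completes the proof. \qed

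\section{Gabor spaces with additional shift invariance}\label{section:subspace}

We now prove Theorem~\ref{thm:subspace}. If the slope is rational, a chirp makes $\Lambda$ rectangular, and \cite[Theorem 1]{CMP16}, as recalled in the introduction, excludes additional invariance. So we assume that the slope is irrational.

\subsubsection*{Step 1. The vector valued Zak transform}
Let $D$ be a positive integer coprime to $P$. After a dilation and a chirp, a lattice of density $D/P$ and irrational slope has the form
\[
\Gamma=\Z(1/D,0)+\Z(P\alpha,P),\qquad\alpha\text{ irrational}.
\]
Put $K=PD$, $Y=[0,1/K)\times[0,1)$ and $\bZ f(y,\omega)=(Zf(y+j/K,\omega))_{j\in\Z_K}$. Then $\bZ$ is unitary onto $L^2(Y,\C^K)$. Define operators on $\C^K$ by
\[
(\mathsf Tv)_j=v_{j-P},\quad(\mathsf Mv)_j=e(j/D)v_j,\quad(\mathsf Av)_j=v_{j+1},\quad(\mathsf Bv)_j=e(-j/K)v_j .
\]
For $\lambda=m(1/D,0)+n(P\alpha,P)$, formula \eqref{eqn:cov} gives, up to a unimodular constant,
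\begin{equation}\label{eqn:fibre}
\bZ\pi(\lambda)f=e_\lambda\,\rho(\lambda)\bZ f,\quad\rho(\lambda)=\mathsf M^n\mathsf T^m,\quad e_\lambda=e\big({-m\omega/D}+nP(y-\alpha\omega)\big).
\end{equation}
The $e_\lambda$ with $\lambda\in D\Gamma$ form an orthogonal basis of $L^2(Y)$.

We have $\mathsf T^D=\mathsf M^D=I$ and $\mathsf{MT}=e(P/D)\mathsf{TM}$, where $e(P/D)$ is a primitive $D$-th root of unity. Thus $\rho$ is a projective representation of $\Gamma/D\Gamma$, and we can identify $\C^K$ with $\C^D\otimes\C^P$ so that $\rho=\rho_0\otimes I$. Here $\rho_0$ is irreducible and $\operatorname{tr}\rho_0(\lambda)=0$ for $\lambda\notin D\Gamma$. The operators $\mathsf A,\mathsf B$ commute with each $\rho(\lambda)$ up to unimodular scalars, and by \eqref{eqn:qp},
\begin{equation}\label{eqn:AB}
\bZ f(y+\tfrac1K,\omega)=\mathsf A\,\bZ f(y,\omega),\quad
\bZ f(y+\alpha,\omega+1)=e(-y-\tfrac\alpha2)\,\mathsf B\,\bZ f(y,\omega).
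\end{equation}

\subsubsection*{Step 2. A finite dimensional problem}
Suppose that $\gcd(N,P)=1$. We apply Step 1 with $\Gamma=\Lambda'$ and $D=QN$. Then $D\Gamma\subset\Lambda$, and $\Sigma=\Lambda/D\Gamma$ has $DQ$ elements. Let $\mathcal M$ be the set of $v\in\C^K$ for which $\{\rho(\lambda)v\}_{\lambda\in\Sigma}$ is an orthonormal system whose span is invariant under $\rho(\Gamma)$. It is preserved by $\mathsf A^{\pm1}$, $\mathsf B^{\pm1}$ and unimodular scalars.

\begin{lemma}\label{lem:connected}
The set $\mathcal M$ is nonempty, and any two of its points are joined by a smooth path in $\mathcal M$.
\end{lemma}

\begin{proof}
The invariant subspaces of dimension $DQ$ are the spaces $\C^D\otimes E$ with $\dim E=Q$. They exist because $Q\le P$. On such a space, $\rho|_\Sigma$ has the character of the regular projective representation of $\Sigma$ with the same cocycle. It is therefore unitarily equivalent to that representation and has an orthonormal orbit. So $\mathcal M\ne\emptyset$.

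Let $v,v'\in\mathcal M$. A path of unitaries $I\otimes V_t$ moves $v$, within $\mathcal M$, to a vector $v''$ whose orbit has the same span as that of $v'$. The unitary of this span that sends $\rho(\lambda)v''$ to $\rho(\lambda)v'$, $\lambda\in\Sigma$, commutes with $\rho(\Sigma)$. Write it as $e^{iH}$ with $H$ self-adjoint and commuting with $\rho(\Sigma)$. Then $e^{itH}v''$ joins $v''$ to $v'$ in $\mathcal M$.
\end{proof}

\subsubsection*{Step 3. The construction}
For $g\in BV$ let $\mathbf g(y)=(g(y+j/K))_{j\in\Z_K}$. Let $\mathcal B$ be the set of $g\in BV$ with $\mathbf g(y)\in\sqrt K\mathcal M$ for all $y\in[0,1/K)$, and hence for all $y$. The operator $\mathcal Tg(y)=e(-y+\alpha/2)g(y-\alpha)$ is an isomorphism of $BV$ that maps $\mathcal B$ onto itself. Condition \eqref{eqn:qp} says that $F(\cdot,\omega+1)=\mathcal TF(\cdot,\omega)$.

Fix $v\in\mathcal M$, define $g_0\in\mathcal B$ by $\mathbf g_0=\sqrt Kv$ on $[0,1/K)$, and let $g_1=\mathcal Tg_0$. On $[0,1/K)$ we have $\mathbf g_1(y)=\sqrt Ke(-y)v_1(y)$, where $v_1$ is a step function with at most two values, both in $\mathcal M$. Join $v$ to each value by Lemma~\ref{lem:connected}. This gives step functions $v_t(y)$, and $\mathbf g_t(y)=\sqrt Ke(-ty)v_t(y)$ defines a path in $\mathcal B$ from $g_0$ to $g_1$ that is smooth as a map into $BV$. Reparametrize it to be constant near its endpoints, and set
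\[
F(\cdot,n+t)=\mathcal T^ng_t,\qquad n\in\Z,\quad0\le t<1 .
\]
By Proposition~\ref{prop:key}, $\varphi=Z^{-1}F$ is continuous and decays faster than any power. Moreover $\bZ\varphi$ takes its values in $\sqrt K\mathcal M$.

For $\lambda\in\Lambda$, formula \eqref{eqn:fibre} shows that $\langle\pi(\lambda)\varphi,\varphi\rangle$ vanishes if $\lambda\notin D\Gamma$ and has modulus $K|\int_Ye_\lambda|$ otherwise. Thus $(\varphi,\Lambda)$ is orthonormal. The space $\bZ\G(\varphi,\Lambda)$ contains $b\,\rho(\lambda)\bZ\varphi$ for all $b\in L^2(Y)$ and $\lambda\in\Sigma$. For $\mu\in\Lambda'$, the definition of $\mathcal M$ shows that $\bZ\pi(\mu)\varphi$ is a finite sum of such functions. Hence $\G(\varphi,\Lambda)=\G(\varphi,\Lambda')$.

\subsubsection*{Step 4. Necessity of $\gcd(N,P)=1$}
Suppose that $\varphi\in W(C,\ell^1)$ generates a Riesz sequence on $\Lambda$, that $\G(\varphi,\Lambda)=\G(\varphi,\Lambda')$, and that a prime $r$ divides both $N$ and $P$. The group $\Lambda'/\Lambda$ has an element of order $r$, so $\lambda_2/r\in\Lambda'$ for some primitive $\lambda_2\in\Lambda$. We apply Step 1 with $\Gamma=\Lambda$ and $D=Q$, using a basis in which $\pm\lambda_2$ becomes $(P\alpha,P)$.

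Let $V(y,\omega)$ be the span of the $Q^2$ vectors $\rho(\lambda)\bZ\varphi(y,\omega)$, $\lambda\in\Lambda/Q\Lambda$. By \eqref{eqn:fibre} and the lower Riesz bound, their Gram matrix is uniformly bounded below a.e. The shift by $\frac Kr(\alpha,1)\in\Lambda'$ acts on each fibre as a scalar multiple of $\operatorname{diag}(e(j/r))$. So for a.e.\ $(y,\omega)$, the space $V(y,\omega)$ is invariant under the projections $\Pi_i$ onto the coordinates $j\equiv i\pmod r$. With $\Pi_V$ the orthogonal projection onto $V$, the functions $d_i=\operatorname{tr}(\Pi_i\Pi_V)$ are therefore integers a.e., and their sum is $Q^2$. By \eqref{eqn:AB}, all this holds a.e.\ on $\R^2$.

Next, $Z\varphi(y,\cdot)$ is continuous for a.e.\ $y$. Indeed, if $f$ is supported in $[0,1]$, then $\partial_\omega Zf=-2\pi iZ(xf)$ and the Sobolev embedding in $\omega$ give
\[
\int_0^1\sup_{0\le\omega\le1}|Zf(y,\omega)|^2\,dy\lesssim\|f\|_2^2 .
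\]
Apply this to the integer translates of the pieces $\varphi\mathbf 1_{[k,k+1)}$, whose $L^2$ norms are summable. For a.e.\ $y$, the series of their Zak transforms then converges locally uniformly in $\omega$.

Since the Gram matrix stays bounded below, $d_i(y,\cdot)$ is continuous for a.e.\ $y$, and hence constant. As $\mathsf B$ commutes with $\Pi_i$, \eqref{eqn:AB} gives $d_i(y+\alpha)=d_i(y)$. The rotation by $\alpha$ is ergodic, so each $d_i$ is constant a.e. Finally, $\mathsf A$ permutes the $\Pi_i$ cyclically, so by \eqref{eqn:AB} all the $d_i$ are equal. Hence $r$ divides $Q^2$, which contradicts $\gcd(P,Q)=1$. \qed

\begin{thebibliography}{BCGP03}

\bibitem[AFK14]{AFK14} G.~Ascensi, H.~G. Feichtinger, and N.~Kaiblinger, \emph{Dilation of the Weyl symbol and Balian--Low theorem}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3865--3880.

\bibitem[Bal81]{Bal81} R.~Balian, \emph{Un principe d'incertitude fort en th\'eorie du signal ou en m\'ecanique quantique}, C. R. Acad. Sci. Paris \textbf{292} (1981), 1357--1362.

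\bibitem[BCGP03]{BCGP03} J.~J. Benedetto, W.~Czaja, P.~Gadzi\'nski, and A.~M. Powell, \emph{The Balian--Low theorem and regularity of Gabor systems}, J. Geom. Anal. \textbf{13} (2003), 239--254.

\bibitem[BCP06]{BCP06} J.~J. Benedetto, W.~Czaja, and A.~M. Powell, \emph{An optimal example for the Balian--Low uncertainty principle}, SIAM J. Math. Anal. \textbf{38} (2006), 333--345.

\bibitem[BHW95]{BHW95} J.~J. Benedetto, C.~Heil, and D.~F. Walnut, \emph{Differentiation and the Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{1} (1995), 355--402.

\bibitem[CKP26]{CKP26} A.~Caragea, M.~N. Kolountzakis, and G.~Pfander, \emph{Tilings, packings, and the existence of Schwartz-class Gabor windows}, arXiv:2608.06679.

\bibitem[CLPP19]{CLPP19} A.~Caragea, D.~G. Lee, G.~E. Pfander, and F.~Philipp, \emph{A Balian--Low theorem for subspaces}, J. Fourier Anal. Appl. \textbf{25} (2019), 1673--1694.

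\bibitem[CLPV23]{CLPV23} A.~Caragea, D.~G. Lee, F.~Philipp, and F.~Voigtlaender, \emph{A Balian--Low type theorem for Gabor Riesz sequences of arbitrary density}, Math. Z. \textbf{303} (2023), article 48.

\bibitem[CMP16]{CMP16} C.~Cabrelli, U.~Molter, and G.~E. Pfander, \emph{Time-frequency shift invariance and the Amalgam Balian--Low theorem}, Appl. Comput. Harmon. Anal. \textbf{41} (2016), 677--691.

\bibitem[CP26]{CP26} A.~Caragea and G.~Pfander, \emph{Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255.

\bibitem[Dau90]{Dau90} I.~Daubechies, \emph{The wavelet transform, time-frequency localization and signal analysis}, IEEE Trans. Inform. Theory \textbf{36} (1990), 961--1005.

\bibitem[ET13]{ET13} M.~B. Erdo\u{g}an and N.~Tzirakis, \emph{Talbot effect for the cubic nonlinear Schr\"odinger equation on the torus}, arXiv:1303.3604.

\bibitem[GOR15]{GOR15} K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L. Romero, \emph{Deformation of Gabor systems}, Adv. Math. \textbf{277} (2015), 388--425.

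\bibitem[Gr\"o96]{Gro96} K.~Gr\"ochenig, \emph{An uncertainty principle related to the Poisson summation formula}, Studia Math. \textbf{121} (1996), 87--104.

\bibitem[Gr\"o01]{Gro01} K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, Boston, 2001.

\bibitem[HL14]{HL14} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of Diophantine approximation, II}, Acta Math. \textbf{37} (1914), 193--239.

\bibitem[KR99]{KR99} L.~Kapitanski and I.~Rodnianski, \emph{Does a quantum particle know the time?}, Emerging applications of number theory, Springer, New York, 1999, pp.~355--371.

\bibitem[Lie26]{Lie26} L.~Liehr, \emph{Compactly supported Gabor orthonormal bases}, arXiv:2605.29984.

\bibitem[Low85]{Low85} F.~Low, \emph{Complete sets of wave packets}, A passion for physics: essays in honor of Geoffrey Chew, World Scientific, Singapore, 1985, pp.~17--22.

\bibitem[NO13]{NO13} S.~Nitzan and J.-F. Olsen, \emph{A quantitative Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{19} (2013), 1078--1092.

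\bibitem[Osk92]{Osk92} K.~I. Oskolkov, \emph{A class of I.~M. Vinogradov's series and its applications in harmonic analysis}, Progress in approximation theory, Springer, New York, 1992, pp.~353--402.

\bibitem[Rod00]{Rod00} I.~Rodnianski, \emph{Fractal solutions of the Schr\"odinger equation}, Contemp. Math. \textbf{255} (2000), 181--187.

\bibitem[ZZ97]{ZZ97} M.~Zibulski and Y.~Y. Zeevi, \emph{Analysis of multiwindow Gabor-type schemes by frame methods}, Appl. Comput. Harmon. Anal. \textbf{4} (1997), 188--221.

\end{thebibliography}

\end{document}
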